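\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\pd}{\partial}
\renewcommand{\phi}{\varphi}
\newcommand{\co}{\colon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bT}{\mathbf T}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\coker}{\operatorname{coker}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Novikov--Shubin invariants and measure couplings]
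{Novikov--Shubin invariants of amenable groups and measure couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quasi-isometric amenable groups have the same Novikov--Shubin
invariants in all degrees, with no finiteness assumptions on the groups.
The same holds for any two uniformly measure equivalent countable groups.
For unbounded couplings between groups with controlled fillings we
estimate the change of the invariants in terms of the integrability
of the coupling.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper deals with a question of Gromov \cite[8.A6]{Gr}:
are the Novikov--Shubin invariants of a group preserved by quasi-isometries?
If a group $\Ga$ has a classifying space of finite type, the invariant
$\alpha_n(\Ga)$ is the exponent with which the nonzero spectrum of the $n$-th
$\ell^2$ boundary operator accumulates at zero.
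L\"uck, Reich and Schick \cite{LRS} extended the definition to all groups.
They assign a \emph{capacity} $c(M)$ to every module $M$ over the group
von Neumann algebra $\cN(\Ga)$ and put
\be\label{e:def}
 c_n(\Ga)=c\bigl(H_n(\Ga;\cN(\Ga))\bigr),
 \qquad \alpha_{n+1}(\Ga)=1/c_n(\Ga).
\ee
The details are recalled in Section \ref{sec:prelim}.

The closest earlier result is due to Sauer \cite[Theorem 1.6]{Sa}, who built
on the work of Shalom \cite{Sh}. It gives a positive answer for a subclass
$\mathcal{CM}$ of finitely generated amenable groups.
This class is defined by a homological finiteness condition.
It contains the amenable groups of type $FP_\infty$ but, for instance,
not the lamplighter group (see Section \ref{subsec:lamplighter}).
We settle the amenable case in full.

\begin{theorem}\label{t:amenable}
Let $\Ga$ and $\La$ be quasi-isometric countable amenable groups.
Then $\alpha_n(\Ga)=\alpha_n(\La)$ for all $n\ge1$.
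\end{theorem}

As in \cite{Sa}, for groups which are not finitely generated
``quasi-isometric'' means coarsely equivalent.
We compare the two groups by means of the following structure.

\begin{definition}\label{d:coupling}
A \emph{coupling} of countable groups $\Ga$ and $\La$ is a nonzero
$\sigma$-finite measure space $(\Omega,m)$ with a measure preserving action
of $\Ga\times\La$, together with sets $X,Y\subset\Omega$ of finite measure such that
$\Omega=\bigsqcup_{\la\in\La}\la X=\bigsqcup_{\ga\in\Ga}\ga Y$.
Every $\om\in\Omega$ determines maps $\phi_\om\co\Ga\to\La$ and
$\psi_\om\co\La\to\Ga$ by the rules
$$
 (\ga,\phi_\om(\ga))^{-1}\om\in X,\qquad (\psi_\om(\la),\la)^{-1}\om\in Y .
$$
The coupling is \emph{uniform} if for all $\ga\in\Ga$ and $\la\in\La$ each of the functions
\be\label{e:cocycles}
 \phi_\om(e)^{-1}\phi_\om(\ga),\qquad \psi_\om\phi_\om(e),\qquad
 \psi_\om(e)^{-1}\psi_\om(\la),\qquad \phi_\om\psi_\om(e)
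\ee
of $\om$ takes finitely many values outside a null set.
For finitely generated groups, it is an \emph{$L^p$ coupling} if the word lengths
of the first two functions belong to $L^p(X)$ and those of the last two belong to $L^p(Y)$.
\end{definition}

Quasi-isometric amenable groups admit a uniform coupling, see
Section \ref{subsec:amenable}. Thus Theorem \ref{t:amenable} is a special case
of the next statement, where amenability is not assumed.

\begin{theorem}\label{t:uniform}
If countable groups $\Ga$ and $\La$ admit a uniform coupling, then
$c_n(\Ga)=c_n(\La)$ for all $n\ge0$.
\end{theorem}

The reason for the restriction in \cite{Sa} is the following.
A coupling identifies the homology modules of the two groups only
after they are induced to a larger von Neumann algebra.
Invariance of capacity under induction is proved in \cite{LRS,Sa} for the so-called
cofinal-measurable modules, and $\mathcal{CM}$ is defined
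by requiring the homology to be of this kind.
We show that induction preserves the capacity of \emph{every} module
(Theorem \ref{t:induction}).

Our second goal is to go beyond uniform couplings. Some control is necessary:
$\Z$ and $\Z^2$ admit a coupling, while $\alpha_1(\Z)=1$ and $\alpha_1(\Z^2)=2$.
Theorem \ref{t:stability} bounds the difference of capacities when the maps
$\phi_\om$ and $\psi_\om$ are quasi-isometries up to an additive error
with an exponential moment. Here is a consequence which is easier to state.

\begin{theorem}\label{t:nilpotent}
Let $\Ga$ and $\La$ be finitely generated torsion-free nilpotent groups and $n\ge0$.
There is $C=C(\Ga,\La,n)$ such that, if the groups admit an $L^p$ coupling
with $p>C$, then
$$
 \left|\frac1{\alpha_{n+1}(\Ga)}-\frac1{\alpha_{n+1}(\La)}\right|\le\frac{2C}{p-C}.
$$
\end{theorem}

In this estimate a spectral gap is counted as $\alpha=\infty$.
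The theorem applies in particular to $L^p$ orbit equivalences in the sense of \cite{DKLT},
for which $X=Y$ and $\psi_\om=\phi_\om^{-1}$.
The behavior of the ordinary Betti numbers of nilpotent groups under
$L^p$ couplings is studied in \cite{LP}.

We stress that we do not answer Gromov's question for non-amenable groups.
A quasi-isometry between such groups need not come from a coupling,
and the invariant measure is essential in all our arguments.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains background on capacities and on the operator algebra
of a coupling. Examples are collected in Section \ref{sec:examples}.

In Section \ref{sec:induction} we express the capacity of an arbitrary module
by a sup-inf formula over finitely presented ones and deduce that it is preserved by induction.
Theorems \ref{t:amenable} and \ref{t:uniform} are proved in Section \ref{sec:uniform}.

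Section \ref{sec:unbounded} treats unbounded couplings. It is independent of
Sections \ref{sec:induction} and \ref{sec:uniform}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Capacity}
Let $\cA$ be a von Neumann algebra with a faithful normal finite trace $\tau$.
We extend $\tau$ to square matrices by summing over the diagonal.
All modules are right modules, and their dimension is the von Neumann dimension
of \cite[Ch.~6]{L02}. For a matrix $a$ over $\cA$ put
$$
 F_a(s)=\tau\bigl(\chi_{(0,s]}(|a|)\bigr),\qquad s>0 .
$$
Note that $F_{a^*}=F_a$. If $F_a(s)>0$ for all $s>0$, define $c(a)\in[0,\infty]$ by
$$
 \frac1{c(a)}=\liminf_{s\to0}\frac{\log F_a(s)}{\log s}.
$$
Otherwise put $c(a)=0^-$. This is a formal symbol smaller than $0$, whose reciprocal
is denoted by $\infty^+$. Rescaling the trace does not affect $c(a)$.

By a \emph{torsion module} we mean a finitely presented module of dimension zero.
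By the polar decomposition, torsion modules are the cokernels of
positive injective square matrices. We use the following standard facts,
see \cite{L97,Fa,LRS} and \cite[Ch.~2 and 6]{L02}.
\begin{enumerate}
\item[(P1)] A finitely generated submodule of a finitely presented module is finitely presented.
\item[(P2)] A finitely presented module $M$ is the direct sum of a torsion module $\bT M$
and a projective module. Every homomorphism from a torsion module to $M$ has its image in $\bT M$.
\item[(P3)] The value $c(a)$ depends only on the torsion module $L=\bT(\coker a)$.
We denote it by $c(L)$.
\item[(P4)] If $L$ and $L'$ are torsion modules and $L'$ is a submodule
or a quotient of $L$, then $c(L')\le c(L)$.
\end{enumerate}

\begin{definition}[\cite{LRS}]\label{d:capacity}
A module $N$ is \emph{measurable} if it is a quotient of a torsion module.
In this case $c'(N)$ is the infimum of $c(L)$ over all torsion modules $L$ which map onto $N$.
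The \emph{capacity} of an arbitrary module $M$ is
$$
 c(M)=\sup\{c'(N): N\subset M\text{ is measurable}\}.
$$
A module is \emph{cofinal-measurable} if all its finitely generated submodules are measurable.
\end{definition}

By (P1)--(P4), we have $c(M)=c(\bT M)$ if $M$ is finitely presented.

\subsection{Group homology}
We regard $\cN(\Ga)$ as the algebra of bounded operators on $\ell^2\Ga$ commuting
with left translations. It contains $\C\Ga$, where $g\in\Ga$ acts by
$\de_\ga\mapsto\de_{\ga g^{-1}}$.
Let $C_k(\Ga)$ be the vector space spanned by the \emph{simplices}
$\sigma=(\ga_0,\dots,\ga_k)\in\Ga^{k+1}$, with the usual boundary operator $\pd$.
The rule $\sigma g=g^{-1}\sigma$ makes $C_*(\Ga)$ a free resolution of $\C$,
and $H_*(\Ga;\cN(\Ga))$ is the homology of $C_*(\Ga)\otimes_{\C\Ga}\cN(\Ga)$.

If $P_*$ is a free resolution which is finitely generated in degrees up to $n+1$,
then the cokernel of its differential $\pd_{n+1}$ over $\cN(\Ga)$ is the direct sum
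of $H_n(\Ga;\cN(\Ga))$ and a projective module. So in this case \eqref{e:def} is the classical definition:
\be\label{e:classical}
 c_n(\Ga)=c(\pd_{n+1}).
\ee

Any map between groups, applied to the vertices of simplices, is a chain map.
For $\theta\co\Ga\to\Ga$ we have $\theta-1=\pd\Pi_\theta+\Pi_\theta\pd$, where
\be\label{e:prism}
 \Pi_\theta(\ga_0,\dots,\ga_k)=\sum_{i=0}^k(-1)^i(\ga_0,\dots,\ga_i,\theta\ga_i,\dots,\theta\ga_k).
\ee

\subsection{Fields of operators}
\label{subsec:fields}
The following construction is standard in measured group theory, cf.\ \cite{Ga,Sa}.
Fix a coupling and let $G=\Ga\times\La$. We let $G$ act on $\Ga$ and on $\La$
by left translations through the respective factors.
Then the maps of Definition \ref{d:coupling} are equivariant:
\be\label{e:equivariance}
 \phi_{g\om}(g\ga)=g\phi_\om(\ga),\qquad \psi_{g\om}(g\la)=g\psi_\om(\la),\qquad g\in G.
\ee

Let $S$ be a finite disjoint union of copies of $\Ga$ and $\La$.
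The action of $G$ on $\Omega\times S$ is free. It has a fundamental domain of finite measure,
made of one set $X\times\{e\}$ for each copy of $\Ga$ and one set $Y\times\{e\}$ for each copy of $\La$.
For a $G$-invariant function $f$ on $\Omega\times S$ we denote by $\int_Sf$ its integral over this domain.
The \emph{density} of an invariant subset of $\Omega\times S$ is the integral of its indicator.
If $S'$ is another set of this kind and $k\ge0$ is an invariant function on $\Omega\times S\times S'$, then
\be\label{e:transport}
 \int_S\ \sum_{y\in S'}k(\om,x,y)=\int_{S'}\ \sum_{x\in S}k(\om,x,y),
\ee
since both sides are integrals of $k$ over fundamental domains.

A \emph{field} is a measurable family of linear maps $T_\om$ such that $T_{g\om}=gT_\om g^{-1}$ for all $g\in G$.
We ignore null sets and often omit $\om$. The essentially bounded fields of operators on $\ell^2S$
form a von Neumann algebra $\cB(S)$. By \eqref{e:transport}, the formula
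$$
 \tau(T)=\int_S\langle T_\om\de_x,\de_x\rangle
$$
defines a faithful normal finite trace on it.
Bounded fields from $\ell^2S$ to $\ell^2S'$ are regarded as elements of $\cB(S\sqcup S')$.
The \emph{dimension} of an equivariant family of closed subspaces is the trace of the projection onto it.
For a bounded field, the closure of the range and the orthogonal complement of the kernel
have equal dimensions.

The constant fields in $\cB(\Ga)$ form a copy of $\cN(\Ga)$, on which $\tau$ is $m(X)$ times
the usual trace. The same holds for $\La$ with the factor $m(Y)$.

\section{Examples}
\label{sec:examples}

\subsection{Quasi-isometric amenable groups}
\label{subsec:amenable}
Let $\Ga$ and $\La$ be quasi-isometric countable groups. By Gromov's dynamical criterion, they
have commuting free actions on a locally compact space $\Omega$,
each with a compact open fundamental domain. If the groups are amenable, then $\Omega$
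carries a nonzero $\Ga\times\La$-invariant Borel measure which is finite on these domains.
See \cite[Theorems 2.1.2 and 2.1.7]{Sh} and, for this form of the statement,
\cite[Theorems 2.2 and 2.4]{Sa}.

The resulting coupling is uniform. Indeed, the first two functions in \eqref{e:cocycles}
are $\La$-invariant and locally constant, and $X$ is compact. The other two are treated in the same way.

\subsection{Lattices}
Let $\Ga$ and $\La$ be cocompact lattices in a second countable locally compact group.
This group, with the Haar measure, the action $(\ga,\la)\om=\ga\om\la^{-1}$,
and relatively compact fundamental domains, is a uniform coupling.
So Theorem \ref{t:uniform} applies, for instance, to any two finitely generated groups
with isomorphic Cayley graphs.

\subsection{The lamplighter group}
\label{subsec:lamplighter}
The class $\mathcal{CM}$ consists of the finitely generated amenable groups $\Ga$ such that
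$H_n(\Ga;\cN(\Ga))$ is cofinal-measurable for all $n\ge1$, see \cite[Definition 6.7]{Sa}.
Let us check that $\Ga=(\Z/2)\wr\Z$ is not in this class.
It is the direct limit of the groups
$$
 \Ga_r=\langle a,t\mid a^2,\ [a,t^kat^{-k}],\ 1\le k\le r\rangle .
$$
Hence $M=H_1(\Ga;\cN(\Ga))$ is the direct limit of the finitely generated modules
$M_r=H_1(\Ga_r;\cN(\Ga))$ with surjective connecting maps.
The group $\Ga_r$ is an HNN extension of $(\Z/2)^{r+1}$ over $(\Z/2)^r$, and these finite groups
embed in $\Ga$. By the Mayer--Vietoris sequence, $M_r$ is the kernel of a map from a module of dimension
$2^{-r}$ to one of dimension $2^{-r-1}$. Thus $\dim M_r>0$.

If $M$ were cofinal-measurable then, being finitely generated, it would be the image of a torsion module $L$.
Since $L$ is finitely presented, the map $L\to M$ would lift to a surjection $L\to M_r$ for large $r$.
This contradicts $\dim M_r>0$.

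\section{Capacity and induction}
\label{sec:induction}

The aim of this section is Theorem \ref{t:induction}.
The difficulty with Definition \ref{d:capacity} is that an induced module has many
submodules, and many torsion modules mapping to it, which are not induced.
The next proposition shows that all of them can be ignored.

\begin{proposition}[sup-inf formula]\label{p:supinf}
Let $M$ be the direct limit of a directed system of finitely presented modules $M_i$.
For $j\ge i$ let $L_{ij}$ be the image of $\bT M_i$ in $M_j$.
Then $L_{ij}$ is a torsion module and
\be\label{e:supinf}
 c(M)=\sup_i\,\inf_{j\ge i}c(L_{ij}).
\ee
\end{proposition}

\begin{proof}
The module $L_{ij}$ has dimension zero and it is finitely presented by (P1).
Let $N_i$ be the image of $\bT M_i$ in $M$. This is a measurable module.
It is the direct limit of the modules $L_{ij}$, $j\ge i$, with surjective connecting maps.
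We claim that
\be\label{e:inf}
 c'(N_i)=\inf_{j\ge i}c(L_{ij}).
\ee
The inequality ``$\le$'' holds since every $L_{ij}$ maps onto $N_i$.
For the opposite one, let a torsion module $L$ map onto $N_i$.
As $L$ is finitely presented, this map factors through some $L_{ij}$.
The cokernels of the resulting maps $L\to L_{ik}$, $k\ge j$, are quotients of
one finitely generated module, and their direct limit is zero.
Hence $L\to L_{ik}$ is onto for some $k$, and $c(L_{ik})\le c(L)$ by (P4).
This proves \eqref{e:inf}.

It remains to show that for every measurable $N\subset M$ there is $i$ with $c'(N)\le c'(N_i)$.
Write $N$ as the image of a torsion module $L$. The map $L\to M$ factors through some $M_i$,
and by (P2) it factors through $\bT M_i$. Therefore $N\subset N_i$.
Now let $L'$ be any torsion module mapping onto $N_i$.
Since $N$ is finitely generated, it is the image of a finitely generated submodule $L''\subset L'$.
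By (P1) and (P4), $L''$ is a torsion module and $c'(N)\le c(L'')\le c(L')$.
Taking the infimum over $L'$ we obtain $c'(N)\le c'(N_i)$.
\end{proof}

\begin{theorem}\label{t:induction}
Let $\cB$ be a von Neumann algebra with a faithful normal finite trace and $p\in\cB$ a nonzero projection.
Let $\cA\subset p\cB p$ be a von Neumann subalgebra with unit $p$, equipped with the restricted trace.
Then the functor $\Ind M=M\otimes_\cA p\cB$ from $\cA$-modules to $\cB$-modules is exact, and
$$
 c(\Ind M)=c(M)
$$
for every $\cA$-module $M$.
\end{theorem}

\begin{proof}
Exactness is known (cf.\ \cite{L02,Sa}) and we recall the argument.
Suppose that $ab=0$, where $a$ is a row over $\cA$ and $b$ is a column over $p\cB$.
Let $q$ be the kernel projection of $a$, which is a matrix over $\cA$.
Then $aq=0$ and $b=qb$. By the equational criterion of flatness, $p\cB$ is a flat left $\cA$-module.

Let $L$ be a torsion $\cA$-module. Write $L=\coker a$ with $a$ positive and injective.
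Then $\Ind L$ is the cokernel of the positive injective matrix $a'=a+(1-p)I$ over $\cB$,
and $F_{a'}(s)=F_a(s)$ for $s<1$. Hence $\Ind L$ is a torsion module and
\be\label{e:ind-torsion}
 c(\Ind L)=c(L).
\ee
Further, $\Ind$ takes finitely generated projective modules to finitely generated projective ones.
So by (P2) it takes a finitely presented module $M'$ to a finitely presented one, and
$\bT(\Ind M')=\Ind(\bT M')$.

Now let $M$ be arbitrary. Like every module, it is a direct limit of finitely presented
modules $M_i$. Then $\Ind M$ is the direct limit of the modules $\Ind M_i$.
By exactness, the image of $\bT(\Ind M_i)$ in $\Ind M_j$ is $\Ind L_{ij}$.
In view of \eqref{e:ind-torsion}, the right-hand sides of \eqref{e:supinf} for $M$ and for $\Ind M$
coincide term by term.
\end{proof}

\section{Invariance under uniform couplings}
\label{sec:uniform}

In this section we prove Theorems \ref{t:amenable} and \ref{t:uniform}.
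Fix a uniform coupling. Let $\cB=\cB(\Ga\sqcup\La)$, and let $p_\Ga,p_\La\in\cB$
be the projections onto $\ell^2\Ga$ and $\ell^2\La$.
As explained in Section \ref{subsec:fields}, we have $\cN(\Ga)\subset p_\Ga\cB p_\Ga$ and
$\cN(\La)\subset p_\La\cB p_\La$.
The following lemma is a version of the induction isomorphism of Shalom and Sauer \cite{Sh,Sa}.
We prove it directly in the form that we need.

\begin{lemma}\label{l:homology}
For every $n\ge0$ there is an isomorphism of $\cB$-modules
$$
 H_n(\Ga;\cN(\Ga))\otimes_{\cN(\Ga)}p_\Ga\cB\ \cong\
 H_n(\La;\cN(\La))\otimes_{\cN(\La)}p_\La\cB .
$$
\end{lemma}

\begin{proof}
By exactness of induction, the left-hand side is the $n$-th homology of the complex
$D_*(\Ga)=C_*(\Ga)\otimes_{\C\Ga}p_\Ga\cB$, and similarly for $\La$.
We show that $D_*(\Ga)$ and $D_*(\La)$ are chain homotopy equivalent.

For a simplex $\sigma\in\Ga^{k+1}$ define $\iota_\sigma\co\ell^2\Ga\to\ell^2(\Ga^{k+1})$ by
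$\iota_\sigma\de_\ga=\de_{\ga\sigma}$. The map $\sigma\otimes T\mapsto\iota_\sigma T$
identifies $D_k(\Ga)$ with the space of those bounded fields
$$
 T_\om\co\ell^2(\Ga\sqcup\La)\to\ell^2(\Ga^{k+1})
$$
whose values are supported in a finite union of $\Ga$-orbits, independent of $\om$.
Here $\cB$ acts by composition on the right, and the differential is composition with $\pd$ on the left.

Let $S\subset\Ga^{k+1}$ be a finite union of orbits.
By uniformity and \eqref{e:equivariance}, the maps $\phi_\om$ send $S$ into a fixed finite union
of $\La$-orbits in $\La^{k+1}$. For the same reason there is a finite set $E\subset\Ga$ such that
\be\label{e:close}
 \ga^{-1}\psi_\om\phi_\om(\ga)\in E\qquad\text{for all }\ga\in\Ga .
\ee
Hence every point has at most $|E|$ preimages under $\phi_\om$, and every simplex has at most $|E|^{k+1}$.
So $\phi_\om$ defines a bounded field on $\ell^2S$.
Composition with it on the left is a chain map of $\cB$-modules $D_*(\Ga)\to D_*(\La)$.
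Likewise $\psi_\om$ defines a chain map in the opposite direction.

Consider the homotopy \eqref{e:prism} for $\theta=\psi_\om\phi_\om$.
By \eqref{e:close}, each of its terms sends $S$ into a fixed finite union of orbits.
Each term keeps the first vertex of a simplex, and therefore is boundedly many to one on $S$.
Thus $\Pi_{\psi\phi}$ acts on $D_*(\Ga)$ and is a chain homotopy between $\psi\phi$ and the identity.
The same argument applies to $\phi\psi$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t:uniform} and \ref{t:amenable}]
The trace of $\cB$ restricts to positive multiples of the usual traces on $\cN(\Ga)$ and $\cN(\La)$.
Hence, by Theorem \ref{t:induction}, the two modules in Lemma \ref{l:homology} have capacities
$c_n(\Ga)$ and $c_n(\La)$. As the modules are isomorphic, Theorem \ref{t:uniform} follows.
Applying it to the coupling from Section \ref{subsec:amenable} we obtain Theorem \ref{t:amenable}.
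\end{proof}

\section{Stability under unbounded couplings}
\label{sec:unbounded}

In this section we prove Theorem \ref{t:stability} and derive Theorem \ref{t:nilpotent} from it.
For a non-uniform coupling the chain maps of Section \ref{sec:uniform} are no longer bounded.
However, they become bounded on subspaces of small codimension.
On these subspaces we run the variational argument by which Gromov and Shubin \cite{GS}
proved homotopy invariance, and then we balance the norms against the codimension.

We begin with the conditions on the groups and on the coupling.
Each group is now equipped with a proper left-invariant metric $d$, which need not be a word metric.
We denote closed balls by $B_r(x)$. A basis of a finitely generated free $\C\Ga$-module gives
a $\C$-basis of the form $\Ga\times I$ with $I$ finite and $\Ga$ acting by left translations.
We call its elements \emph{cells} and say that the cell $(\ga,i)$ is \emph{located} at $\ga$.

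\begin{definition}[tame groups]\label{d:tame}
We say that $(\Ga,d)$ is \emph{$n$-tame} if there are a free resolution $P_*$ of $\C$,
finitely generated in degrees up to $n+1$, an equivariant chain map $j\co C_*(\Ga)\to P_*$
over the identity of $\C$, and a constant $C_0$ such that for all $r\ge1$:
\begin{enumerate}
\item $|B_r(e)|\le e^{C_0r}$;
\item if $\sigma$ is a simplex of dimension at most $n+1$ and diameter at most $r$, then
$\|j\sigma\|_{\ell^1}\le e^{C_0r}$ and all cells of $j\sigma$ are located within distance $C_0r$ of $\sigma$.
\end{enumerate}
\end{definition}

Given a coupling, let $\theta_\om$ be the self-map of $\Ga\sqcup\La$ equal to $\phi_\om$ on $\Ga$
and to $\psi_\om$ on $\La$.

\begin{definition}[controlled couplings]\label{d:controlled}
Let $K\ge1$ and $a>0$. A coupling is \emph{$(K,a)$-controlled} if there is an invariant function $u\ge1$
on $\Omega\times(\Ga\sqcup\La)$ such that $\int_{\Ga\sqcup\La}e^{au}<\infty$ and
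\be\label{e:controlled}
 d(\theta x,\theta y)\le K\bigl(d(x,y)+u(x)+u(y)\bigr),\qquad d(x,\theta\theta x)\le Ku(x)
\ee
for almost all $\om$ and all $x,y$ lying in the same group.
\end{definition}

\begin{theorem}\label{t:stability}
Let $\Ga$ and $\La$ be $n$-tame and $K\ge1$. There is a constant $C$, depending only on the groups,
their metrics, $n$ and $K$, with the following property.
If the groups admit a $(K,a)$-controlled coupling with $a>C$, then
$$
 c_n(\Ga)\le c_n(\La)+\frac{2C}{a-C}\qquad\text{and}\qquad c_n(\La)\le c_n(\Ga)+\frac{2C}{a-C},
$$
where $0^-$ is read as $0$.
\end{theorem}

We first construct the chain maps. Let $P_*$ and $Q_*$ be the resolutions for $\Ga$ and $\La$
from Definition \ref{d:tame}, with the maps $j_\Ga$ and $j_\La$.
Choose equivariant chain maps $i_\Ga\co P_*\to C_*(\Ga)$ and $i_\La\co Q_*\to C_*(\La)$ over
the identity of $\C$, and an equivariant homotopy $l$ with $1-j_\Ga i_\Ga=\pd l+l\pd$.
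On $C_*(\La)$ define $k$ inductively by
$$
 k\sigma=\la_0*(\sigma-i_\La j_\La\sigma-k\pd\sigma),
$$
where $\la_0$ is the first vertex of $\sigma$, the operator $\la_0*$ prepends it to every simplex,
and the last term is absent in degree zero.
Then $1-i_\La j_\La=\pd k+k\pd$. By induction on the dimension, there is $C_1$ such that
for every $\sigma$ of dimension at most $n$ and diameter at most $r$, where $r\ge1$,
we have $\|k\sigma\|_{\ell^1}\le e^{C_1r}$ and all vertices of $k\sigma$ lie within $C_1r$ of $\sigma$. Put
\be\label{e:fgh}
 f=j_\La\phi\, i_\Ga,\qquad g=j_\Ga\psi\, i_\La,\qquad
 h=l-j_\Ga\Pi_{\psi\phi}\,i_\Ga+j_\Ga\psi\, k\,\phi\, i_\Ga .
\ee
These are fields of linear maps between spaces of finite chains.
The first two are chain maps, and
\be\label{e:homotopy}
 1-gf=\pd h+h\pd .
\ee

If $T$ is one of these maps and $y$ is a function on the cells of its target, we denote by $T^*y$
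the function $\sigma\mapsto\langle y,T\sigma\rangle$. It is well defined since $T\sigma$ is a finite chain,
but it need not be square summable.

\begin{lemma}\label{l:truncation}
There is $C\ge1$, depending only on the groups, their metrics, $n$ and $K$,
such that for every $(K,a)$-controlled coupling with $a>C$ the following holds.
For every $t\ge1$ and every $T\in\{f_n,g_n,g_{n+1},h_n\}$
there is an equivariant family $R(T)$ of closed subspaces in the $\ell^2$ completion of the target of $T$ such that
$$
 \dim R(T)\le Ae^{(C-a)t}
$$
and $\|T^*y\|\le e^{Ct}\|y\|$ for all $y\perp R(T)$. Here $A$ does not depend on $t$.
\end{lemma}

\begin{proof}
In this proof $L$ and $C_2,C_3,\dots$ are constants depending on the same data as~$C$.
Call a point $x\in\Ga\sqcup\La$ \emph{$t$-good} if $u\le t$ on $B_{Lt}(x)\cup B_{Lt}(\theta x)$,
and \emph{$t$-bad} otherwise. The same words are applied to cells located at $x$.

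We choose $L$ as follows. Let $\sigma$ be an $n$-cell of $P_*$ located at $\ga$.
The vertices of $i_\Ga\sigma$ lie within a fixed distance $C_2$ of $\ga$.
If $u\le t$ on $B_{C_2}(\ga)$, then by \eqref{e:controlled} and the bound for $k$
the vertices of $\phi\,i_\Ga\sigma$ and $k\,\phi\,i_\Ga\sigma$ lie in $B_{C_3t}(\phi\ga)$.
We take $C_2$ so large that it also serves for $i_\La$ in degrees $n$ and $n+1$, and put $L=\max\{C_2,C_3\}$.
Then, when \eqref{e:fgh} is evaluated on a $t$-good cell,
the maps $\phi$ and $\psi$ are applied only at points where $u\le t$.
Hence \eqref{e:controlled} and Definition \ref{d:tame} show that for a $t$-good cell $\sigma$ located at $x$ we have
\be\label{e:column}
 \|T\sigma\|_{\ell^1}\le e^{C_4t},
\ee
and the cells of $T\sigma$ are located within $C_4t$ of $\theta x$ if $T\ne h_n$,
and within $C_4t$ of $x$ if $T=h_n$.

Suppose that $\sigma$ and $\sigma'$ are $t$-good cells located at $x$ and $x'$,
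and that $T\sigma$ and $T\sigma'$ have a cell in common. Then $d(x,x')\le C_5t$.
This is clear for $T=h_n$. In the other cases $d(\theta x,\theta x')\le2C_4t$, and \eqref{e:controlled} gives
$$
 d(x,x')\le d(x,\theta\theta x)+d(\theta\theta x,\theta\theta x')+d(\theta\theta x',x')
 \le K(2C_4+4)t .
$$
So every cell occurs in $T\sigma$ for at most $e^{C_6t}$ good cells $\sigma$.
Let $\widetilde T$ be equal to $T$ on $t$-good cells and to zero on $t$-bad ones.
By \eqref{e:column} and the Cauchy--Schwarz inequality,
\be\label{e:norm}
 \|\widetilde T\|_{\ell^2\to\ell^2}\le e^{C_7t}.
\ee

Next we estimate the density of bad points. Let $W$ be the set of points $x$
such that $u>t$ somewhere in $B_{Lt}(x)$.
By Markov's inequality and \eqref{e:transport}, its density is at most $e^{C_8t-at}\int e^{au}$.
A bad point $x$ outside $W$ satisfies $\theta x\in W$ and $d(x,\theta\theta x)\le Kt$.
Thus $\theta$ maps the set of such points to $W$ with at most $e^{C_9t}$ points in each fiber.
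Applying \eqref{e:transport} again, we see that the density of $t$-bad cells is at most $Ae^{(C-a)t}$,
where $C=\max\{1,C_7,C_8+C_9\}$.

Let $R(T)$ be the closed span of the chains $T\sigma$ over all $t$-bad cells $\sigma$.
If $y\perp R(T)$ then $T^*y=\widetilde T^*y$, so the norm bound follows from \eqref{e:norm}.
To estimate the dimension, let $S_N$ be the set of $t$-bad cells which are $t'$-good for some $t'\in\{1,\dots,N\}$.
By \eqref{e:norm} the restriction of $T$ to $S_N$ is a bounded field.
Hence the dimension of the closure of its range does not exceed the density of $S_N$.
Since $a>C$, the density of $t'$-bad cells tends to zero as $t'\to\infty$.
Therefore for almost every $\om$ the sets $S_N$ increase to the set of all $t$-bad cells,
and the bound for $\dim R(T)$ follows from normality of the trace.
\end{proof}

Denote by $F_\Ga$ and $F_\La$ the functions $F_{\pd_{n+1}}$ of the resolutions $P_*$ and $Q_*$,
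computed with the usual traces.

\begin{proposition}\label{p:density}
In the setting of Lemma \ref{l:truncation}, let $t\ge1$, $M=e^{Ct}$ and $0<s\le1/(4M)$. Then
\be\label{e:density}
 m(X)F_\Ga(s)\le m(Y)F_\La(4M^2s)+4Ae^{(C-a)t}.
\ee
\end{proposition}

\begin{proof}
We write $\de$ for the adjoint of $\pd_{n+1}$ in either of the $\ell^2$ complexes.
Let $V\subset\ell^2P_n$ be the range of $\chi_{(0,s]}(|\de|)$. As a constant family, it has dimension $m(X)F_\Ga(s)$.
Put $r=4M^2s$, and let $E_1=\chi_{(0,r]}(|\de|)$ and $E_2=\chi_{(r,\infty)}(|\de|)$ on $\ell^2Q_n$.
Consider the following conditions on $y\in V$:
\begin{gather*}
 y\perp R(g_n),\qquad \de y\perp R(g_{n+1}),\qquad \de y\perp R(h_n),\\
 E_1\widetilde g_n^{\,*}y=0,\qquad E_2\widetilde g_n^{\,*}y\perp R(f_n),
\end{gather*}
where $\widetilde g_n$ is the bounded field from \eqref{e:norm}.
They describe the kernel of a bounded field which maps $V$ to a family whose dimension is
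at most the right-hand side of \eqref{e:density}. So it suffices to prove that they imply $y=0$.

Let $y$ satisfy the conditions and put $z=g_n^*y=\widetilde g_n^{\,*}y$.
Since $g$ is a chain map, $\de z=g_{n+1}^*\de y$, and hence $\|\de z\|\le Ms\|y\|$.
Since $E_1z=0$, we can write $z=z_0+z_2$, where $\de z_0=0$ and $z_2=E_2z$. Then
$$
 \|z_2\|\le\frac{\|\de z\|}r\le\frac{\|y\|}{4M}.
$$
By Lemma \ref{l:truncation}, the function $y'=f_n^*z_2+h_n^*\de y$ is square summable and
\be\label{e:half}
 \|y'\|\le M\|z_2\|+Ms\|y\|\le\tfrac12\|y\| .
\ee

Let $\sigma$ be an $(n+1)$-cell of $P_*$. By \eqref{e:homotopy} we have $\pd\sigma=gf\pd\sigma+\pd h\pd\sigma$.
Also $\langle z_0,f\pd\sigma\rangle=\langle z_0,\pd f\sigma\rangle=0$. Therefore
$$
 \langle y,\pd\sigma\rangle=\langle z_2,f\pd\sigma\rangle+\langle\de y,h\pd\sigma\rangle
 =\langle y',\pd\sigma\rangle .
$$
Thus $\de y'=\de y$. As $y$ is orthogonal to the kernel of $\de$, this implies that $\|y\|\le\|y'\|$.
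By \eqref{e:half} we conclude that $y=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:stability}]
We take $C$ so large that Lemma \ref{l:truncation} also holds with the groups interchanged.
Then it suffices to prove the first inequality, and we may assume that $c_n(\La)<\infty$.
Fix a positive number $b>c_n(\La)$. By \eqref{e:classical} and boundedness of $F_\La$,
there is $A_1$ such that $F_\La(r)\le A_1r^{1/b}$ for all $r>0$. Let
$$
 \kappa=\frac1{b(a-C)+2C},\qquad t=\kappa\log\frac1s .
$$
Then $M=s^{-C\kappa}$ and $C\kappa<\frac12$, so Proposition \ref{p:density} applies for all small $s$.
By the choice of $\kappa$,
$$
 (M^2s)^{1/b}=s^{\kappa(a-C)}=e^{(C-a)t}.
$$
Hence $F_\Ga(s)=O(s^{\kappa(a-C)})$ as $s\to0$, and
$$
 c_n(\Ga)\le\frac1{\kappa(a-C)}=b+\frac{2C}{a-C}.
$$
It remains to let $b$ decrease to $c_n(\La)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:nilpotent}]
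We equip both groups with the metric $d(x,y)=\log(1+|x^{-1}y|)$, where $|\cdot|$ is the word length,
and verify the hypotheses of Theorem \ref{t:stability}.

First we show that $\Ga$ is $n$-tame; the case of $\La$ is the same.
Condition (1) of Definition \ref{d:tame} amounts to polynomial growth.
Realize $\Ga$ as a cocompact lattice in a simply connected nilpotent Lie group $N$ with a left-invariant Riemannian metric.
Lift a smooth triangulation of $\Ga\backslash N$ to $N$ and let $P_*$ be its simplicial chain complex.
Choose an equivariant smooth partition of unity $\{\rho_v\}$ subordinate to the open stars of the vertices.
To a cell $\beta=[v_0,\dots,v_k]$ assign the Whitney form \cite{Wh}
$$
 w_\beta=k!\sum_{i=0}^k(-1)^i\rho_{v_i}\,d\rho_{v_0}\wedge\dots\wedge\widehat{d\rho_{v_i}}\wedge\dots\wedge d\rho_{v_k}.
$$
This assignment is a cochain map. The forms are uniformly bounded and their supports have bounded diameter and bounded overlap.

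For $\sigma=(\ga_0,\dots,\ga_k)$ define $\Delta_\sigma\co[0,1]^k\to N$ inductively by $\Delta_{(\ga_0)}=\ga_0$ and
$$
 \Delta_\sigma(t,x)=\ga_0\exp\bigl(t\log(\ga_0^{-1}\Delta_{(\ga_1,\dots,\ga_k)}(x))\bigr).
$$
These are iterated cones, so the map sending $\sigma$ to the current of integration over $\Delta_\sigma$ commutes with $\pd$.
By Stokes' formula, $j\sigma=\sum_\beta\bigl(\int_{\Delta_\sigma}w_\beta\bigr)\beta$ is an equivariant chain map
over the identity of $\C$.
In exponential coordinates, $\Delta_\sigma$ is polynomial jointly in its argument and in the vertices of $\sigma$,
and the Riemannian metric has polynomial coefficients.
The coordinates of $\ga\in\Ga$ are bounded by a polynomial in $|\ga|$.
Translating $\ga_0$ to $e$, we see that the Lipschitz constant of $\Delta_\sigma$ is bounded by a polynomial
in the word diameter of $\sigma$. Hence so are $\|j\sigma\|_{\ell^1}$ and the word distances from $\sigma$
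to the cells of $j\sigma$. This is condition (2) for the metric $d$.

Now consider an $L^p$ coupling with $p\ge1$. For $x\in\Ga\sqcup\La$ let
$$
 \ell(x)=1+|x^{-1}\theta\theta x|+\max_{|s|=1}|\theta(x)^{-1}\theta(xs)| .
$$
This is an invariant function with $\int\ell^p<\infty$.
Fix $D$ such that $\sum_y(1+|y|)^{-D}<\infty$ in both groups, and put
$$
 U(x)=\sup_y\frac{\ell(xy)}{(1+|y|)^D},
$$
where $y$ ranges over the group containing $x$.
Bounding the supremum of $p$-th powers by their sum, we get $\int U^p<\infty$.
If $|x^{-1}y|=r$, then summation along a word geodesic gives $|\theta(x)^{-1}\theta(y)|\le r(1+r)^DU(x)$. Therefore
$$
 d(\theta x,\theta y)\le(D+1)\,d(x,y)+\log U(x),\qquad d(x,\theta\theta x)\le\log U(x).
$$
Thus the coupling is $(D+1,p)$-controlled with $u=1+\log U$.
Since $D$ does not depend on $p$, the theorem follows from Theorem \ref{t:stability}.
\end{proof}

\end{document}
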